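# The space of hyperbolic polyhedral metrics is a cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the hyperbolic polyhedral metrics on any ideally triangulated 3-manifold form an open cell, and we give an explicit deformation of each of them to cone angles zero. This confirms an expectation stated by Yang in his approach to the Chen–Yang Volume Conjecture. Combined with a theorem of Ge, it shows that the volume of every compact orientable hyperbolic 3-manifold with totally geodesic boundary is obtained by analytic continuation from the growth rates of its relative Turaev–Viro invariants. We do not prove the Volume Conjecture itself.

## 1. Introduction

Let $M$ be a compact 3-manifold with non-empty boundary, and let $\mathcal T$ be an ideal triangulation of $M$ with edge set $E$ and set of tetrahedra $T$. For an odd integer $r\geqslant 3$, put $q=e^{2\pi i/r}$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. Yang [Y] attaches to each $\mathbf b\in\{0,\dots,r-2\}^E$ the *relative Turaev–Viro invariant*
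$$
\mathrm{TV}_r(M,E,\mathbf b)=\sum_{\mathbf a}\ \prod_{e\in E}(-1)^{a_e+b_e}\big[(a_e+1)(b_e+1)\big]\ \prod_{\Delta\in T}|\Delta|_{\mathbf a}.
$$
Here $\mathbf a$ ranges over the $r$-admissible colorings of the edges, and $|\Delta|_{\mathbf a}$ is the quantum $6j$-symbol of the colored tetrahedron. Setting $\mathbf b=0$ gives the Turaev–Viro invariant of $M$.

The geometric counterpart is a *hyperbolic polyhedral metric*, in which the tetrahedra are truncated hyperideal tetrahedra glued by isometries. Such a metric is determined by its vector $\boldsymbol\theta$ of cone angles [LY]. We write $V(\boldsymbol\theta)$ for its volume.

**Conjecture 1.1** (Yang [Y]). *Suppose that $|2\pi-4\pi b_e^{(r)}/r|\to\theta_e$ for every edge $e$, and that $\boldsymbol\theta$ is the vector of cone angles of a hyperbolic polyhedral metric. Then, along odd $r$,*
$$
\lim_{r\to\infty}\frac{2\pi}{r}\log \mathrm{TV}_r(M,E,\mathbf b^{(r)})=V(\boldsymbol\theta).
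$$

The case $\boldsymbol\theta=(2\pi,\dots,2\pi)$ contains the conjecture of Chen and Yang [CY] for manifolds with totally geodesic boundary. Yang proved Conjecture 1.1 for small cone angles. Meng, Wu and Yuxuan Yang [MWY] recently proved the Chen–Yang conjecture for orientable manifolds that have a one-edge triangulation.

Yang proposed to reach the Chen–Yang conjecture by deforming the cone angles, and he recorded two geometric expectations that bear on this plan. The first is that every hyperbolic manifold with totally geodesic boundary has a geometric triangulation. Ge [G] has now proved this. The second is that the space of hyperbolic polyhedral metrics on $(M,\mathcal T)$ is connected, so that the complete structure can be deformed to cone angles zero. Luo and Yang [LY] had treated the metrics whose cone angles are less than $\pi$.

Our main result proves the second expectation in a stronger form. Let $\mathcal L\subset\mathbb R_{>0}^E$ be the set of edge length vectors of hyperbolic polyhedral metrics on $(M,\mathcal T)$, and let $\Theta\subset\mathbb R^E$ be the set of their cone angle vectors.

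**Theorem 1.2.** *Let $(M,\mathcal T)$ be any ideally triangulated compact 3-manifold with non-empty boundary.*

1. *For $\mathbf l\in\mathcal L$ and $0<t\leqslant 1$, define $\mathbf l^t$ by*
$$
\sinh\frac{l_e^t}{2}=t\,\sinh\frac{l_e}{2}\qquad(e\in E).
$$
*Then $\mathbf l^t\in\mathcal L$. As $t\to0$, all cone angles tend to $0$ and every tetrahedron converges to the regular ideal octahedron.*
2. *The sets $\mathcal L$ and $\Theta$ are open and homeomorphic to $\mathbb R^{E}$, and $V$ is real analytic on $\Theta$.*

The theorem has the following consequence for the quantum invariants.

**Theorem 1.3.** *Let $M$ be a compact orientable hyperbolic 3-manifold with non-empty totally geodesic boundary. Then $M$ has an ideal triangulation with $(2\pi,\dots,2\pi)\in\Theta$. For every such triangulation, the function*
$$
g(\boldsymbol\theta)=\lim_{r\to\infty}\frac{2\pi}{r}\log\big|\mathrm{TV}_r(M,E,\mathbf b^{(r)})\big|,
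$$
*defined for sufficiently small $\boldsymbol\theta\in\Theta$, has a unique real analytic extension $\widetilde g$ to $\Theta$. It satisfies*
$$
\widetilde g(2\pi,\dots,2\pi)=\mathrm{Vol}(M),\qquad 
\frac{\partial\widetilde g}{\partial\theta_e}(2\pi,\dots,2\pi)=-\frac{l_e}{2},
$$
*where $l_e$ is the length of $e$ in the hyperbolic metric of $M$.*

Doubling the path in Theorem 1.2 along $\partial M$ gives the next statement. Write $D(M)$ for the double of $M$ and $D(E)$ for the link formed by the doubled edges.

**Corollary 1.4.** *For $M$ and $\mathcal T$ as in Theorem 1.3, a path of hyperbolic cone metrics on $D(M)$ with singular locus $D(E)$ joins the smooth hyperbolic metric to the complete metric on $D(M)\smallsetminus D(E)$. The latter is made of $2|T|$ regular ideal octahedra.*

These results fall short of Conjecture 1.1 in two ways. First, they do not show that $\widetilde g$ equals the actual growth rate at large cone angles, so they give no new case of that conjecture or of the Chen–Yang conjecture. Second, we do not show that the cone angles stay below $2\pi$ along our path; see Remark 4.2.

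**Outline of the proof of Theorem 1.2.** Six lengths define a truncated hyperideal tetrahedron exactly when a Gram determinant is negative (Lemma 2.1). In Proposition 3.1 we expand this determinant in the variables $\sinh^2(l/2)$. Along each ray from the origin it is a polynomial of degree at most four, and only its top two coefficients can have the unfavorable sign. Lemma 3.2 shows that the cubic coefficient has the favorable sign whenever the quartic one does. Hence a ray that leaves the region of tetrahedra never returns to it (Proposition 4.1). The theorems are deduced in Sections 4.2 and 4.3.

## 2. Preliminaries

### 2.1 Hyperbolic polyhedral metrics

A truncated hyperideal tetrahedron has four right-angled hexagonal faces and four triangular faces. Its *edges* are the six intersections of two hexagons, and their lengths determine it up to isometry [BB, LY]. A right-angled hexagon is determined by three alternate sides. Therefore $\mathbf l\in\mathbb R_{>0}^E$ belongs to $\mathcal L$ if and only if the six lengths that it assigns to each tetrahedron are those of a truncated hyperideal tetrahedron.

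We use the following known results.

* **(A)** The cone angle map $\mathcal L\to\mathbb R^E$ is a local diffeomorphism [L, Theorem 4] and is injective [LY, Theorem 1.2(b)].
* **(B)** The Schläfli formula: $dV=-\frac12\sum_e l_e\,d\theta_e$.
* **(C)** For every $(M,\mathcal T)$, Conjecture 1.1 holds when all cone angles are sufficiently small [Y].
* **(D)** Every compact orientable hyperbolic 3-manifold with non-empty totally geodesic boundary has a triangulation by truncated hyperideal tetrahedra that realizes its metric [G, Theorem 1.3].

### 2.2 Truncated hyperideal tetrahedra

Number the triangular faces $1,\dots,4$. Let $l_{ij}$ be the length of the edge between faces $i$ and $j$, and put $c_{ij}=\cosh l_{ij}$. Let $G$ be the symmetric $4\times4$ matrix with $G_{ii}=1$ and $G_{ij}=-c_{ij}$. The following criterion is standard, and we recall its proof.

**Lemma 2.1.** *Six positive numbers $l_{ij}$ are the edge lengths of a truncated hyperideal tetrahedron if and only if $\det G<0$.*

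*Proof.* The outward unit normals of the four triangular faces of such a tetrahedron form a basis of $\mathbb R^{3,1}$ with Gram matrix $G$. Hence $\det G<0$.

Conversely, suppose that $\det G<0$. The upper left $3\times3$ block has trace $3$ and determinant $-H_{123}$, where
$$
H_{ijk}=c_{ij}^2+c_{ik}^2+c_{jk}^2+2c_{ij}c_{ik}c_{jk}-1>0.
$$
This block therefore has signature $(2,1)$, and so $G$ has signature $(3,1)$. Choose a basis $v_1,\dots,v_4$ of $\mathbb R^{3,1}$ with Gram matrix $G$.

Each $v_i+v_j$ is timelike, since its square is $2-2c_{ij}<0$. These six vectors lie in the same time cone, because
$$
\langle v_i+v_j,\,v_i+v_k\rangle=1-c_{ij}-c_{ik}-c_{jk}<0.
$$
Thus the $v_i$ span a projective tetrahedron whose vertices lie outside $\overline{\mathbb H^3}$ and whose edges all meet $\mathbb H^3$. Truncating it along the planes $v_i^\perp$ gives a truncated hyperideal tetrahedron [BB]. The distance between $v_i^\perp$ and $v_j^\perp$ is $l_{ij}$. ∎

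By the cosine laws for hexagons and triangles, the dihedral angle $\varphi_{12}$ at the edge $12$ satisfies
$$
\cos\varphi_{12}=
\frac{c_{13}c_{14}+c_{23}c_{24}+c_{12}(c_{13}c_{24}+c_{14}c_{23})-(c_{12}^2-1)c_{34}}
{\sqrt{H_{123}H_{124}}}. \tag{2.1}
$$
The other angles are obtained by permuting the indices. In particular, the dihedral angles are real analytic functions of the lengths.

## 3. Computation of the Gram determinant

Put $p_{ij}=\sinh^2(l_{ij}/2)$, so that $c_{ij}=1+2p_{ij}$, and let $\mathbf p\in\mathbb R_{>0}^6$ be the vector of these numbers. For the three pairs of opposite edges, define
$$
\begin{aligned}
A&=p_{12}p_{34},& B&=p_{13}p_{24},& C&=p_{14}p_{23},\\
\alpha&=p_{12}+p_{34},& \beta&=p_{13}+p_{24},& \gamma&=p_{14}+p_{23}.
\end{aligned}
$$
We also need the sum over the four hexagonal faces,
$$
\tau=\sum_{i<j<k}p_{ij}p_{ik}p_{jk}.
$$

**Proposition 3.1.** *Let $D(\mathbf p)=-\frac1{16}\det G$. Then $D=1+D_1+D_2+D_3+D_4$, where*
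$$
\begin{aligned}
D_1&=\alpha+\beta+\gamma,\\
D_2&=\alpha\beta+\beta\gamma+\gamma\alpha,\\
D_3&=\tau+\alpha(B+C-A)+\beta(A+C-B)+\gamma(A+B-C),\\
D_4&=2AB+2BC+2CA-A^2-B^2-C^2 .
\end{aligned}
$$

*Proof.* Let $P$ be the symmetric matrix with zero diagonal and off-diagonal entries $p_{ij}$. Put $X=I-P$, and let $\mathbf 1$ be the column vector of ones. Then $G=2X-\mathbf 1\mathbf 1^{\mathsf T}$, and the matrix determinant lemma gives
$$
D=\tfrac12\,\mathbf 1^{\mathsf T}\operatorname{adj}(X)\,\mathbf 1-\det X. \tag{3.1}
$$
Write $\sigma=\sum_{i<j}p_{ij}^2$. Expanding the determinant by cycle type, we find
$$
\det X=1-\sigma-2\tau-D_4 .
$$
The diagonal entries of $\operatorname{adj}(X)$ add up to $4-2\sigma-2\tau$. For $\{i,j,k,m\}=\{1,2,3,4\}$, the off-diagonal entries are
$$
\operatorname{adj}(X)_{ij}
=p_{ij}(1-p_{km}^2)+p_{ik}p_{kj}+p_{im}p_{mj}
+p_{km}(p_{ik}p_{mj}+p_{im}p_{kj}).
$$
Sum this over $i<j$. The linear terms give $D_1$. The quadratic terms run once over all pairs of adjacent edges, and so give $D_2$. The cubic terms give $D_3-\tau$. Hence
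$$
\tfrac12\,\mathbf 1^{\mathsf T}\operatorname{adj}(X)\,\mathbf 1
=2-\sigma-2\tau+D_1+D_2+D_3 .
$$
Substituting in (3.1) proves the formula. ∎

As a check, when every $p_{ij}$ equals $p$ the formula gives $(1+p)^3(1+3p)$. This agrees with the eigenvalues of $G$, which are $2+2p$ with multiplicity three and $-2-6p$.

The terms $D_1$ and $D_2$ are positive, while $D_3$ and $D_4$ can have either sign. The next lemma excludes one combination of signs.

**Lemma 3.2.** *If $D_4\geqslant0$, then $D_3>0$.*

*Proof.* After renumbering, we may assume that $A\geqslant B$ and $A\geqslant C$. We have
$$
D_4=\Big((\sqrt B+\sqrt C)^2-A\Big)\Big(A-(\sqrt B-\sqrt C)^2\Big).
$$
The second factor is positive, so the hypothesis gives $(\sqrt B+\sqrt C)^2\geqslant A$.

Now group the terms of $\tau$ as
$$
\tau=p_{12}\,(p_{13}p_{23}+p_{14}p_{24})+p_{34}\,(p_{13}p_{14}+p_{23}p_{24}).
$$
In each bracket the two summands have product $BC$. The inequality of arithmetic and geometric means therefore gives $\tau\geqslant2\alpha\sqrt{BC}$. It follows that
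$$
D_3\geqslant\alpha\Big((\sqrt B+\sqrt C)^2-A\Big)+\beta(A+C-B)+\gamma(A+B-C).
$$
The first term is non-negative and the other two are positive. ∎

## 4. Deformations

### 4.1 A single tetrahedron

**Proposition 4.1.** *For each $\mathbf p\in\mathbb R_{>0}^6$ there is $R(\mathbf p)\in(0,\infty]$ such that*
$$
D(s\mathbf p)>0\quad\text{for }0\leqslant s<R(\mathbf p),\qquad
D(s\mathbf p)<0\quad\text{for }s>R(\mathbf p).
$$
*The function $R:\mathbb R_{>0}^6\to(0,\infty]$ is continuous.*

*Proof.* Each $D_k$ is homogeneous of degree $k$. If $D_4(\mathbf p)\geqslant0$, then by Lemma 3.2 the polynomial $s\mapsto D(s\mathbf p)$ has non-negative coefficients and constant term $1$. In this case take $R(\mathbf p)=\infty$.

If $D_4(\mathbf p)<0$, consider
$$
s^{-3}D(s\mathbf p)=s^{-3}+D_1s^{-2}+D_2s^{-1}+D_3+D_4s .
$$
Whatever the sign of $D_3$, this function decreases strictly from $+\infty$ to $-\infty$ on $(0,\infty)$. Take $R(\mathbf p)$ to be its unique zero.

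For every $s>0$, we have $\{R>s\}=\{\mathbf p:D(s\mathbf p)>0\}$ and $\{R<s\}=\{\mathbf p:D(s\mathbf p)<0\}$. Both sets are open, so $R$ is continuous. ∎

### 4.2 Proof of Theorem 1.2

Use $p_e=\sinh^2(l_e/2)$ as coordinates on $\mathbb R_{>0}^E$. For $\Delta\in T$, let $\mathbf p_\Delta\in\mathbb R_{>0}^6$ list the coordinates of its six edges, with repetitions if some of them are identified. The map $\mathbf p\mapsto\mathbf p_\Delta$ is linear. By Lemma 2.1,
$$
\mathcal L=\{\mathbf p\in\mathbb R_{>0}^E:\ D(\mathbf p_\Delta)>0\text{ for all }\Delta\in T\}.
$$
In particular, $\mathcal L$ is open.

(1) The metric $\mathbf l^t$ has coordinates $t^2\mathbf p$. If $\mathbf p\in\mathcal L$, then $R(\mathbf p_\Delta)>1$ for every $\Delta$. Hence $t^2\mathbf p\in\mathcal L$ for $0<t\leqslant1$.

As $t\to0$, all $c_{ij}$ tend to $1$, and the numerator and denominator of (2.1) both tend to $4$. Thus every dihedral angle tends to $0$, and so does every cone angle.

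The Gram matrix of each tetrahedron tends to $2I-\mathbf 1\mathbf 1^{\mathsf T}$, which is nondegenerate of signature $(3,1)$. The vectors $v_i$ of Lemma 2.1 can therefore be chosen to converge. Their limits define the regular truncated tetrahedron with edges of length zero, which is the regular ideal octahedron.

(2) Let $\Sigma=\{\boldsymbol\omega\in\mathbb R_{>0}^E:\sum_e\omega_e=1\}$ be the open simplex, and put
$$
\rho(\boldsymbol\omega)=\min_{\Delta\in T}R(\boldsymbol\omega_\Delta)\in(0,\infty].
$$
By Proposition 4.1, $\rho$ is continuous and
$$
\mathcal L=\{s\boldsymbol\omega:\ \boldsymbol\omega\in\Sigma,\ 0<s<\rho(\boldsymbol\omega)\}.
$$
With the convention $1/\infty=0$, the map
$$
s\boldsymbol\omega\longmapsto\Big(\boldsymbol\omega,\ \frac1s-\frac1{\rho(\boldsymbol\omega)}\Big)
$$
is a homeomorphism from $\mathcal L$ onto $\Sigma\times(0,\infty)\cong\mathbb R^E$.

The cone angle map is real analytic by (2.1). By (A), it is an analytic diffeomorphism from $\mathcal L$ onto the open set $\Theta$. Hence $\Theta$ is also homeomorphic to $\mathbb R^E$, and the lengths are analytic functions on it. By (B), $V$ is analytic as well. ∎

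**Remark 4.2.** Individual dihedral angles need not decrease along this deformation. If $p_{12}=a$, $p_{34}=f$, and the other four coordinates equal $p$, then (2.1) gives
$$
\sin^2\frac{\varphi_{12}}2=\frac{a(1+a)(1+f)}{(1+a+2p)^2+4ap^2}.
$$
For small $a$ and $f$, scaling by $s$ makes this approximately $sa/(1+2sp)^2$. When $p>1/2$, this quantity increases as $s$ decreases from $1$ to $1/(2p)$. Our argument therefore leaves open whether $\Theta\cap(0,2\pi]^E$ is connected.

### 4.3 Proofs of Theorem 1.3 and Corollary 1.4

By (D), $M$ has a triangulation for which its hyperbolic metric is a polyhedral metric with all cone angles $2\pi$. Fix any such triangulation.

By Theorem 1.2(1), the open set $U_\varepsilon=\Theta\cap(0,\varepsilon)^E$ is non-empty for every $\varepsilon>0$. By (C), $g=V$ on $U_\varepsilon$ when $\varepsilon$ is small. By Theorem 1.2(2), $V$ is analytic on the connected open set $\Theta$. It is therefore the unique analytic extension of $g$. Its value at $(2\pi,\dots,2\pi)$ is $\mathrm{Vol}(M)$, and its derivatives there are given by (B). This proves Theorem 1.3.

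For Corollary 1.4, let $\mathbf l$ be the length vector of the hyperbolic metric. The triangular faces meet the hexagonal faces at right angles. Doubling $\mathbf l^t$ along the triangular faces therefore gives a hyperbolic cone metric on $D(M)$ with singular locus $D(E)$. At $t=1$ this is the smooth metric. As $t\to0$, its $2|T|$ tetrahedra converge to regular ideal octahedra by Theorem 1.2(1). The limiting face pairings match the square cusp sections of these octahedra by isometries, so they give the complete metric on $D(M)\smallsetminus D(E)$. ∎

## References

[BB] X. Bao and F. Bonahon, *Hyperideal polyhedra in hyperbolic 3-space*, Bull. Soc. Math. France 130 (2002), 457–491.

[CY] Q. Chen and T. Yang, *Volume conjectures for the Reshetikhin–Turaev and the Turaev–Viro invariants*, arXiv:1503.02547.

[G] H. Ge, *Geometric ideal triangulations of hyperbolic 3-manifolds*, arXiv:2609.27635.

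[L] F. Luo, *A combinatorial curvature flow for compact 3-manifolds with boundary*, arXiv:math/0405295.

[LY] F. Luo and T. Yang, *Volume and rigidity of hyperbolic polyhedral 3-manifolds*, arXiv:1404.5365.

[MWY] Y. Meng, B. Wu and Y. Yang, *On the Chen–Yang Volume Conjecture for one-edge 3-manifolds with geodesic boundary*, arXiv:2611.39989.

[Y] T. Yang, *A relative version of the Turaev–Viro invariants and the volume of hyperbolic polyhedral 3-manifolds*, arXiv:2009.04813.
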